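\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Light trajectories and exact shadows of horizonless Newman--Janis spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the shadows of a general class of horizonless rotating spacetimes, generated from a static seed by the Newman--Janis algorithm without complexification. For every spin $a$ and inclination $\theta_0$, one formula decides whether the photon orbits project a closed contour, an arc or nothing, and gives the opening angle of the arc. For horizonless seeds, all photon orbits are retrograde at all spins if and only if the seed has no photon sphere, apart from marginal ones. When the central disc is opaque, the shadow area is exactly $\pi a^2\cos\theta_0$, whatever the seed. If the seed casts a shadow without a photon sphere, precisely half of the rim of that shadow survives as $a\to0$. For the rotating null naked singularity we obtain the end points of the arc, and the inclination below which it disappears, in closed form. We also show that its ring singularity is visible from every direction, and that light entering the static shadow returns after a delay proportional to $a^{-1/2}$.
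\end{abstract}
\maketitle

\section{Introduction}

General relativity predicts singularities under broad conditions \cite{Penrose65}, while their concealment behind horizons is a separate conjecture \cite{Penrose69}. Known spacetimes with naked singularities include the Janis--Newman--Winicour (JNW) solution \cite{JNW} and the Joshi--Malafarina--Narayan (JMN-1) spacetime, which arises as an equilibrium state of collapse \cite{JMN}.

The images obtained by the Event Horizon Telescope \cite{EHT19,EHT22} have made shadows a practical way to test such objects. A static naked singularity can imitate a black hole closely. A sufficiently compact JMN-1 spacetime has exactly the Schwarzschild shadow \cite{SKNJ}, and the metric tests of Sgr~A$^*$ do not exclude it \cite{EHT22}. The null naked singularity (NNS) of Ref.~\cite{NNS} casts a dark disc even though it has no photon sphere.

Astrophysical objects rotate, and rotating models are commonly built with Azreg-A\"inou's version of the Newman--Janis algorithm (NJA) \cite{AA}. Patel, Tahelyani, Joshi, Dey and Joshi \cite{Patel} applied it to the NNS. They found that the resulting rotating naked singularity (RNS) has only retrograde photon orbits and shows an arc to an equatorial observer. They did not determine the ends of the arc, the view from other inclinations, or the shadow of the ring singularity.

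Related results have been obtained one spacetime at a time. The arc of the Kerr naked singularity is described in \cite{deVries,HM}, and its photon orbits are classified in \cite{CS18}. Nguyen, Christian and Chan \cite{NCC} found numerically the spins and inclinations at which this arc closes or vanishes. Open and closed curves have also been studied in regular no-horizon spacetimes \cite{KG}, in the Konoplya--Zhidenko metric \cite{Wang} and in Kerr--de~Sitter-type superspinars \cite{CS26}. For the rotating JNW metric of \cite{Solanki} and a modification of it, Pal, Pal, Shaikh and Sarkar \cite{Pal} found that the absorbed rays fill only a small ellipse.

Here we treat an arbitrary seed, at all spins and inclinations. We obtain the opening angle of the arc and identify exactly which seeds share the retrograde-only property found in \cite{Patel}. We also prove that the ellipse of \cite{Pal} is common to a large class, which includes rotating JMN-1. We then solve the shadow problem of the RNS completely.

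Section~\ref{sec2} gives the metric and our assumptions, and Section~\ref{sec3} the main examples. Section~\ref{sec4} reduces the light trajectories to a one-dimensional problem. The shadows are derived in Section~\ref{sec5} and discussed in Section~\ref{sec6}. We use geometrized units and the signature $(-,+,+,+)$.

\section{Newman--Janis Metric without Complexification}\label{sec2}

Consider a static seed
\begin{equation}
ds^2=-A(r)\,dt^2+\frac{dr^2}{B(r)}+C(r)\,d\Omega^2 ,\qquad r>r_0 ,
\end{equation}
with smooth $A$, $B$, $C$. For a spin $a>0$, the NJA without complexification gives \cite{AA}
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\,(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}\,dr^2+\rho^2d\theta^2
+\frac{\sin^2\theta}{\rho^2}\left[a\,dt-(K+a^2)\,d\phi\right]^2 ,
\label{metric}
\end{equation}
where
\begin{equation}
K=C\sqrt{B/A},\qquad \Delta=BC+a^2,\qquad \rho^2=K+a^2\cos^2\theta .
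\end{equation}
The algorithm also allows an overall conformal factor, which does not change light paths. We write
\begin{equation}
z=K(r),\qquad D=BC,\qquad W=\sqrt{\Delta},
\end{equation}
and denote derivatives with respect to $z$ by a subscript. The following is assumed throughout.
\begin{itemize}
\item[(H1)] For $r>r_0$, $K$ is smooth, $dK/dr>0$ and $\Delta>0$. Also $K\to0$ as $r\to r_0$. The metric is asymptotically flat, with $K/r^2$, $D/z$ and $D_z$ tending to $1$ as $r\to\infty$.
\end{itemize}
Thus the rotating spacetime has no horizon and $z$ ranges over $(0,\infty)$. We call $z=0$ the central disc. Some results need one of two further conditions.
\begin{itemize}
\item[(H2)] $D\le z$, and $D\to0$ as $z\to0$.
\item[(H3)] $A>0$, $B>0$ and $AB\le1$.
\end{itemize}
Under (H3) the seed itself is horizonless. For $A=B=1-2m(r)/r$, the inequality $AB\le1$ then just means $m\ge0$. For such seeds
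\begin{equation}
\frac{D}{z}=\sqrt{AB},\qquad v\equiv\frac{\sqrt D}{z}=\sqrt{\frac AC}.
\label{v}
\end{equation}
Hence (H3) implies (H2), and it gives $W>a$ at every spin. The function $v^2$ is the usual effective potential for light in the seed. The static shadow is a disc of radius $b_0=1/\sup v$.

\section{Rotating Compact Objects}\label{sec3}

\subsection{Rotating naked singularity spacetime}

The NNS has $A=B=(1+M/r)^{-2}$ and $C=r^2$, so that
\begin{equation}
z=r^2,\qquad D=\frac{r^4}{(r+M)^2},\qquad v=\frac1{r+M}.
\label{RNS}
\end{equation}
Conditions (H1) and (H3) hold, and $b_0=M$. The Ricci scalar of the RNS is
\begin{equation}
\frac{2-d^2\Delta/dr^2}{\rho^2}=\frac{2M^3(M+4r)}{(M+r)^4\,(r^2+a^2\cos^2\theta)} .
\label{Ricci}
\end{equation}
It diverges on the ring $r=0$, $\theta=\pi/2$. Away from the ring, the metric continues analytically through the disc to $-M<r<0$. This extension ends at a second curvature singularity, $r=-M$.

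\subsection{Kerr, JNW and JMN-1 naked singularities}

The Kerr metric with $a>M$ has $z=r^2$ and $D=r^2-2Mr$. It satisfies (H1) and (H2).

The JNW seed has $A=B=(1-r_0/r)^\gamma$ and $C=r^2(1-r_0/r)^{1-\gamma}$, with $0<\gamma<1$. It satisfies (H1) and (H3).

The JMN-1 seed has
\begin{equation}
A=(1-M_0)(r/R_b)^{n},\qquad B=1-M_0,\qquad C=r^2,\qquad n=\frac{M_0}{1-M_0}
\end{equation}
for $r<R_b$, and is Schwarzschild with $M=M_0R_b/2$ outside. In the interior $K\propto r^{2-n/2}$. Thus (H1) and (H3) hold for $0<M_0<4/5$, except that $K$ and $D$ are only continuous and piecewise smooth at $R_b$. For $M_0>2/3$ the static shadow has $b_0=3\sqrt3M$ \cite{SKNJ}.

\section{Light Trajectories in Horizonless Rotating Spacetimes}\label{sec4}

The Hamilton--Jacobi equation for light separates in the metric (\ref{metric}) \cite{AA,Shaikh}. We normalize the energy to one, and let $\xi$ be the angular momentum and $\eta$ the Carter constant. With affine parameter $\lambda$ and $d\tau=d\lambda/\rho^2$,
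\begin{align}
(dr/d\tau)^2&=R=P^2-\Delta\left[\eta+(\xi-a)^2\right],\qquad P=K+a^2-a\xi, \label{rad}\\
(d\theta/d\tau)^2&=\Theta=\eta+a^2\cos^2\theta-\xi^2\cot^2\theta, \label{ang}\\
dt/d\tau&=(K+a^2)P/\Delta+a(\xi-a\sin^2\theta). \label{time}
\end{align}
Place the observer at infinity with inclination $0\le\theta_0\le\pi/2$, and put $s=\sin\theta_0$, $c=\cos\theta_0$. Bardeen's celestial coordinates \cite{Bardeen} satisfy
\begin{equation}
\xi=-s\alpha,\qquad \eta=\beta^2+c^2(\alpha^2-a^2).
\label{sky}
\end{equation}
As in \cite{GPL}, we centre the sky on the principal null ray, which arrives at the point $O=(-as,0)$. Polar coordinates about $O$ are defined by
\begin{equation}
\alpha+as=b\cos\psi,\qquad \beta=b\sin\psi .
\end{equation}
The direction $\psi=0$ points to the retrograde side. Equation (\ref{sky}) gives $\eta+(\xi-a)^2=b^2$, so the radial potential factorizes:
\begin{equation}
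R=F\,(F+2bW),\qquad F=P-bW=z+a^2c^2+asb\cos\psi-bW(z).
\label{F}
\end{equation}
Here $F>0$ at large $z$, and $R>0$ wherever $F>0$. A ray traced backwards from the observer therefore behaves in one of three ways.
\begin{enumerate}
\item The largest zero of $F$ is simple. The ray turns there and returns to infinity.
\item The largest zero of $F$ is multiple. The ray approaches a spherical photon orbit and never returns. Such sky points form the \emph{critical set} $\Gamma$.
\item $F>0$ for all $z>0$. The ray runs to $z=0$. Such sky points form the \emph{core} $\mathcal C$.
\end{enumerate}
The shadow against a distant luminous background is $\mathcal C\cup\Gamma$. This treats the disc as opaque. The transparent RNS is considered in Section~\ref{ring}.

For $b>0$ we can write
\begin{equation}
F=b\,(z+a^2c^2)\left(\frac1b-V\right),\qquad V(z,\psi)=\frac{W(z)-as\cos\psi}{z+a^2c^2}.
\label{V}
\end{equation}
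Along each half-line from $O$, this is the same problem as for a static spacetime with potential $V$. Differentiation gives
\begin{equation}
V_z=\frac{as\cos\psi-T(z)}{(z+a^2c^2)^2},\qquad T=W-(z+a^2c^2)W_z,\qquad T_z=-(z+a^2c^2)W_{zz}.
\label{T}
\end{equation}
The function $T$ does not depend on $\psi$, so it controls all directions on the sky at once. At the multiple zero belonging to a point of $\Gamma$ we have $F_z=V_z=0$, that is,
\begin{equation}
b=1/W_z,\qquad as\cos\psi=T(z).
\label{crit}
\end{equation}

\section{Photon Orbits and Shadow Outline}\label{sec5}

\subsection{The dark core}

We first note that $\Gamma$ has zero area. For each $\psi$, the numbers $1/b$ with $(b,\psi)\in\Gamma$ are critical values of $V(\cdot,\psi)$. These form a null set by Sard's theorem, and we integrate over $\psi$.

Now assume (H2). Letting $z\to0$ in $F>0$ shows that every point of the core satisfies
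\begin{equation}
b\le ac^2+sb\cos\psi .
\label{ell}
\end{equation}
For $c=0$, this confines the core to the half-line $\psi=0$. For $c>0$, it describes a filled ellipse with focus $O$ and eccentricity $s$, on which $b\le a(1+s)\le2a$. The ellipse was found in \cite{Pal} for the JNW family, by evaluating $R$ at the inner edge.

Conversely, let (\ref{ell}) hold with $c>0$. By (H2), $W\le\sqrt{a^2+z}<a+z/(2a)$. For $b>0$ it follows that
\begin{equation}
F\ge z-b\,(W-a)>z\left(1-\frac b{2a}\right)\ge0 ,
\end{equation}
and for $b=0$ the inequality $F>0$ is immediate. This proves the following.

\medskip\noindent\textbf{Result 1.} \emph{Under (H1) and (H2), the core seen at $\theta_0<\pi/2$ is exactly}
\begin{equation}
\alpha^2+\frac{\beta^2}{\cos^2\theta_0}\le a^2 .
\label{core}
\end{equation}
\emph{At every inclination the shadow has area $\pi a^2\cos\theta_0$, independently of the mass and of the seed.}
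\medskip

The area formula also holds for rotating JMN-1 with $M_0<4/5$. The determination of the core used only continuity. The rays for which $F$ vanishes at the matching radius lie on a single curve in the sky, and all other rays are classified as before.

\subsection{Opening angle of the arc}

Only (H1) is needed here. Define
\begin{equation}
T_*=\inf_{z>0}\left[W-(z+a^2\cos^2\theta_0)\,W_z\right],
\label{Tstar}
\end{equation}
which may be $-\infty$. By (\ref{crit}), every point of $\Gamma$ has $as\cos\psi\ge T_*$.

To see that this bound is sharp, fix $z_1>0$ and put
\begin{equation}
U(\psi)=\max_{z\ge z_1}V(z,\psi).
\end{equation}
Since $V$ tends to zero through positive values at large $z$, the maximum exists and is positive. It is also continuous in $\psi$. The region $b\,U(\psi)\le1$ is the intersection of the regions $F(z)\ge0$ over $z\ge z_1$. Each of these is convex, because $F$ is an affine function of $(\alpha,\beta)$ minus $W$ times the distance from $O$. Hence $b=1/U(\psi)$ is a closed convex curve around $O$.

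Take a point of this curve with $as\cos\psi\ge T(z_1)$. Then $V_z(z_1)\ge0$, so the largest $z$ at which the maximum is attained is a stationary point of $V$, even if it equals $z_1$. This $z$ is the largest zero of $F$, and it is multiple. The point therefore lies in $\Gamma$. Choosing $T(z_1)$ close to $T_*$ gives the classification.

\medskip\noindent\textbf{Result 2.} \emph{Under (H1):}
\begin{enumerate}
\item \emph{If $T_*>a\sin\theta_0$, then $\Gamma$ is empty.}
\item \emph{If $|T_*|<a\sin\theta_0$, then $\Gamma$ lies in the wedge $|\psi|\le\psi_*$, where}
\begin{equation}
\cos\psi_*=\frac{T_*}{a\sin\theta_0}.
\label{open}
\end{equation}
\emph{It contains a convex arc spanning $|\psi|\le\psi_1$ for every $\psi_1<\psi_*$, and for $\psi_1=\psi_*$ if the infimum (\ref{Tstar}) is attained.}
\item \emph{If $T_*<-a\sin\theta_0$, then $\Gamma$ contains a closed convex contour around $O$.}
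\end{enumerate}

Suppose in addition that $W_{zz}>0$ for $z<z_*$ and $W_{zz}<0$ for $z>z_*$. Then $T$ falls to its minimum at $z_*$ and rises afterwards. A stationary point of $V$ with $z<z_*$ is followed by an increase of $V$, so it is not the largest zero of $F$. In $z\ge z_*$ there is at most one stationary point for each $\psi$. Consequently $\Gamma$ is \emph{exactly} the arc or contour constructed above with $z_1=z_*$. The ends of an arc lie at
\begin{equation}
b_*=1/W_z(z_*),\qquad \psi=\pm\psi_* .
\label{ends}
\end{equation}
On the photon orbits (\ref{crit}) one has $R_{zz}=-2b^2WW_{zz}$. The visible orbits thus obey $d^2R/dr^2\ge0$, which is the reverse of the inequality written in \cite{Patel}.

\subsection{Prograde and retrograde photon orbits}

Assume (H3) and define
\begin{equation}
N=D-\tfrac12 zD_z=-\tfrac12z^3\,(v^2)_z .
\label{N}
\end{equation}
The zeros of $N$ are the photon spheres of the seed. From $WW_z=D_z/2$ we obtain
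\begin{equation}
WT=N+a^2\left(1-\tfrac12c^2D_z\right).
\label{WT}
\end{equation}

First let $N\ge0$ everywhere. Then $D_z\le2D/z\le2$. Equality $D_z=2$ would require $D=z$. Such a point is a maximum of $D-z$, where $D_z=1$. Therefore $D_z<2$ everywhere.

There is no ergoregion, since $-g_{tt}=(D+a^2\cos^2\theta)/\rho^2>0$. Every photon thus has positive energy and is described by (\ref{rad}) and (\ref{ang}). Along its path,
\begin{equation}
b^2\equiv\eta+(\xi-a)^2=\Theta+(\xi/\sin\theta-a\sin\theta)^2 ,
\end{equation}
so that
\begin{equation}
P=\rho^2-a\sin\theta\,(\xi/\sin\theta-a\sin\theta)>-ab\ge-bW .
\end{equation}
On any spherical orbit, stable or unstable, it is therefore the factor $P-bW$ of $R$ that has a multiple zero. This gives $bW_z=1$, hence $D_z>0$ and $P=2\Delta/D_z$. Solving for $\xi$,
\begin{equation}
\xi=-\frac{2N+a^2(2-D_z)}{aD_z}<0 .
\end{equation}
Moreover, (\ref{WT}) gives $T>0$, so a polar observer sees no critical set. For $s>0$ it gives $T\ge a^2s^2/\sqrt{a^2+z}$. Since also $T\to\infty$ at large $z$, we have $T_*>0$.

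Now let $N<0$ at some $z$. By (\ref{WT}), $T(z)\to N/\sqrt D<0$ as $a\to0$, uniformly in $\theta_0$. At small spin every observer is then in the third case of Result~2. For the equatorial observer, the point $\psi=\pi$ of the contour has $\eta=0$ and $\xi=a+b>0$. It belongs to a prograde circular photon orbit.

\medskip\noindent\textbf{Result 3.} \emph{Under (H1) and (H3), all spherical photon orbits are retrograde at all spins if and only if $A/C$ is non-increasing. In that case $\Gamma$ is either empty or subtends less than $180^\circ$ at $O$, and it is empty for a polar observer. Otherwise every observer sees a closed contour at sufficiently small spin.}
\medskip

We next consider seeds that cast a shadow without a photon sphere. For these, $N>0$ and $v$ increases to a finite limit $1/b_0$ as $z\to0$. On $\Gamma$,
\begin{equation}
\frac1b=\frac{D_z}{2W}<\frac{\sqrt D}{z}=v<\frac1{b_0}.
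\label{outside}
\end{equation}
For an equatorial observer, $V(z,0)=D/[z(W+a)]$ is positive and at most $z/(2ab_0^2)$. It must increase somewhere, so $T_*<a$, and an arc is present at every spin.

Fix $s>0$ and let $a\to0$. For any $\epsilon>0$, the bound $T\ge N/W$ keeps $T$ above a positive constant on $z\ge\epsilon$, uniformly for small $a$. By (\ref{crit}), all the orbits forming $\Gamma$ eventually lie in $z<\epsilon$. Their rays pass through $z=\epsilon$, so
\begin{equation}
1/b>V(\epsilon,\psi)\longrightarrow v(\epsilon)
\end{equation}
uniformly in $\psi$. As $\epsilon$ is arbitrary, this and (\ref{outside}) show that $b\to b_0$ uniformly on $\Gamma$.

To find the limiting angle, fix a direction with $u=s\cos\psi>0$. For a constant $\ell>0$,
\begin{equation}
\lim_{a\to0}V(\ell a,\psi)=\frac{\sqrt{1+\ell^2/b_0^2}-u}{\ell}.
\end{equation}
Choose $\ell$ so large that this number is below $1/b_0$, and then $\epsilon$ so small that it is below $v(\epsilon)$. For small $a$, the function $V$ must increase somewhere between $\ell a$ and $\epsilon$. Thus $T_*<au$. Together with $T_*>0$, this gives $\psi_*\to\pi/2$.

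\medskip\noindent\textbf{Result 4.} \emph{Let a seed obeying (H1) and (H3) have no photon sphere and a shadow of radius $b_0>0$. An equatorial observer sees an arc at every spin. For each $\theta_0>0$, the set $\Gamma$ lies in $b>b_0$ and converges, in Hausdorff distance as $a\to0$, to the semicircle $\alpha^2+\beta^2=b_0^2$, $\alpha\ge0$.}

\subsection{The arc of the rotating naked singularity}

Set $M=1$. From (\ref{RNS}),
\begin{equation}
W_z=\frac{r^2(r+2)}{2(1+r)^3W},\qquad
\frac1{W_z^2}=\frac{4(1+r)^4}{(r+2)^2}+\frac{4a^2(1+r)^6}{r^4(r+2)^2},
\end{equation}
and therefore
\begin{equation}
\frac{d}{dr}\,\frac1{W_z^2}=\frac{8(1+r)^5(r+4)}{r^5(r+2)^3}\left[\frac{r^5(r+3)}{(1+r)^2(r+4)}-a^2\right].
\end{equation}
The fraction in the bracket is the product of the increasing functions $r^3$, $r^2/(1+r)^2$ and $(r+3)/(r+4)$. It runs from $0$ to $\infty$. Hence $W_{zz}$ changes sign once, from positive to negative, at the radius $r=x$ fixed by
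\begin{equation}
a^2=\frac{x^5(x+3)}{(1+x)^2(x+4)} .
\label{ax}
\end{equation}
The critical set is thus a single convex arc whenever it is present. It is traced by (\ref{crit}) for those $r\ge x$ with $T\le as$. The orbits with $r<x$ are stable and cannot be seen.

At $r=x$, Eq.~(\ref{ax}) gives
\begin{equation}
W=\frac{x^2(x+2)}{(1+x)\sqrt{x+4}},\qquad W_z=\frac{\sqrt{x+4}}{2(1+x)^2}.
\end{equation}
Substituting in (\ref{open}) and (\ref{ends}), we find the end points
\begin{equation}
b_*=\frac{2(1+x)^2}{\sqrt{x+4}},\qquad \sin\theta_0\cos\psi_*=G\equiv G_1-G_2\cos^2\theta_0,
\label{RNSends}
\end{equation}
where
\begin{equation}
G_1=\frac{\sqrt x\,(2x+5)}{2(1+x)\sqrt{x+3}},\qquad G_2=\frac{x^{5/2}\sqrt{x+3}}{2(1+x)^3}.
\end{equation}
These functions satisfy $G_1>2G_2$ and
\begin{equation}
1-G_1^2=\frac{3(x+4)}{4(1+x)^2(x+3)}>0 .
\end{equation}
The first relation shows that $\cos\psi_*=(G_1-G_2)/s+G_2s$ decreases strictly with $s$. The second shows that it is below $1$ at $s=1$. It equals $1$ at the smaller root of $G_2s^2-s+G_1-G_2=0$, namely at
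\begin{equation}
\sin\theta_c=\frac{(1+x)^3-\sqrt{3x^4+15x^3+15x^2+6x+1}}{x^{5/2}\sqrt{x+3}} .
\label{thetac}
\end{equation}

The dependence on spin follows from
\begin{equation}
\frac{\partial G}{\partial x}=\frac{3(x+5)\left[(1+x)^2-c^2x^2(x+3)\right]}{4\sqrt x\,(1+x)^4(x+3)^{3/2}} .
\end{equation}
For $c=0$, $G$ increases from $0$ to $1$. For $0<c<1$, it increases from $0$ to a single maximum and then decreases to $(1+s^2)/2$, which exceeds $s$. In that case the condition $G<s$ for an arc holds exactly on a bounded initial interval of $x$, where $G$ is increasing, and $G>s$ beyond its end point.

\medskip\noindent\textbf{Result 5.} \emph{The critical set of the RNS is empty for $\theta_0<\theta_c$ and is one point for $\theta_0=\theta_c$. For $\theta_0>\theta_c$ it is a single convex arc with the end points (\ref{RNSends}). Its opening angle $2\psi_*$ increases strictly with inclination and decreases strictly with spin. The critical inclination, given by (\ref{ax}) and (\ref{thetac}), increases strictly from $0$ to $\pi/2$ as $a$ goes from $0$ to $\infty$.}
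\medskip

For example, $x=1$ corresponds to $a=M/\sqrt5$. Then $\sin\theta_c=4-\sqrt{10}$, and the equatorial observer has $\cos\psi_*=7/8$. The spin $a=0.8M$ used in \cite{Patel} gives $x\simeq1.339$ and $\theta_c\simeq60.6^\circ$, with an equatorial opening angle of about $48.5^\circ$.

At small spin, (\ref{ax}) and (\ref{thetac}) reduce to
\begin{equation}
\sin\theta_c\simeq\frac{5}{2\sqrt3}\left(\frac{4a^2}{3M^2}\right)^{1/10}.
\end{equation}
Because of the small exponent, very slow rotation already has a large effect. The value $x=0.045$ gives $a\simeq3.6\times10^{-4}M$ and $\theta_c\simeq17.2^\circ$.

\subsection{The arc of the Kerr naked singularity}

For comparison, take the Kerr metric with $M=1$ and $a>1$. Here
\begin{equation}
W_z=\frac{r-1}{2rW},\qquad \frac{dW_z}{dr}=\frac{a^2-1-(r-1)^3}{2r^2W^3}.
\end{equation}
There is again one change of sign, at the known marginally stable radius $r_*=1+(a^2-1)^{1/3}$ \cite{CS18}. At this radius $W=(r_*-1)\sqrt{r_*}$ and $a^2=r_*(r_*^2-3r_*+3)<r_*^3$. Equation (\ref{Tstar}) becomes
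\begin{equation}
2r_*^{3/2}\,(T_*\mp as)=\left(r_*^{3/2}\mp as\right)^2-3r_* .
\end{equation}
By Result~2, the curve is an open arc for $\theta_0>\theta_K$, where
\begin{equation}
\sin\theta_K=\frac{|r_*-\sqrt3|}{\sqrt{r_*^2-3r_*+3}} .
\label{Kerr}
\end{equation}
For $\theta_0<\theta_K$ it is closed if $r_*<\sqrt3$ and absent if $r_*>\sqrt3$.

Equation (\ref{Kerr}) gives in closed form both boundaries computed numerically in \cite{NCC}. They meet at the known spin $a^2=6\sqrt3-9$ \cite{CS18,NCC}. As $a\to1$ we obtain $\theta_K\to\arcsin(\sqrt3-1)\simeq47^\circ$, rather than the $90^\circ$ stated in \cite{NCC}. This limit agrees with the inclination above which the extremal Kerr shadow has a straight edge \cite{GLS}.

\subsection{The ring singularity and the static limit}\label{ring}

We return to the RNS with $M=1$. For an equatorial observer, $V(z,0)$ tends to zero at both ends of its range, and its maximum gives the midpoint of the arc. The core is therefore the segment from $O$ to that midpoint. Its rays are equatorial and end on the ring.

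Now let $\theta_0<\pi/2$. On the boundary of the ellipse (\ref{core}) we have $\eta=0$ and $|\xi|\le as<a$. With $\mu=\cos\theta$, Eqs.~(\ref{rad}) and (\ref{ang}) become
\begin{equation}
(dr/d\tau)^2=2a(a-\xi)\,r^2+O(r^4),\qquad (d\mu/d\tau)^2=\mu^2\,(a^2-\xi^2-a^2\mu^2).
\end{equation}
By Result~1 there is no turning point in $r>0$, so $r$ decays exponentially in $|\tau|$ along the backward ray. The angular solution is $\mu=(\kappa/a)\,\mathrm{sech}\,\kappa(\tau-\tau_0)$ with $\kappa^2=a^2-\xi^2$, which also decays exponentially. The affine length $\int(r^2+a^2\mu^2)\,|d\tau|$ converges at this end. These rays therefore reach the ring in finite affine length. In the Kerr metric, by contrast, only equatorial rays do so \cite{Carter}.

Inside the ellipse $\eta<0$, so the rays avoid $\theta=\pi/2$ and cross the disc at regular points. In the extension, put $z=r^2$ for $-1<r<0$. Then (\ref{F}) still holds, with
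\begin{equation}
W=\sqrt{a^2+w^2},\qquad w=\frac{z}{1-\sqrt z}=\sum_{k\ge0}z^{1+k/2}.
\end{equation}
The function $w$ is positive and convex, so $W$ is convex and $F$ is concave. For $b>0$, $F$ is positive at $z=0$ and tends to $-\infty$ as $z\to1$. It has exactly one zero, and that zero is simple. The ray turns there, recrosses the disc and escapes. Only the ray $b=0$ reaches $r=-1$.

\medskip\noindent\textbf{Result 6.} \emph{The ring singularity of the RNS is visible from every direction. For $\theta_0<\pi/2$ its image is the boundary of the ellipse (\ref{core}). In the analytic extension, the shadow consists of this curve, its focus $O$ and the critical set of Result~5, and it has zero area.}
\medskip

With either treatment of the disc, the shadow area tends to zero as $a\to0$, whereas the static shadow has area $\pi M^2$. The travel time reconciles these facts.

Fix $0<b<1$, a direction with $u=s\cos\psi<1$, and a radius $r_1>0$. The inequality $W_z<v<1$ gives $F_z>1-b$. For small $a$ we also have $F(0)=a[ac^2-b(1-u)]<0$, so there is a unique turning radius $r_t>0$. Setting $r=\sqrt a\,q$,
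\begin{equation}
F/a\longrightarrow q^2+bu-b\sqrt{1+q^4}\qquad(a\to0).
\end{equation}
The limit is strictly increasing and has one positive zero $q_0$. Hence $r_t/\sqrt a\to q_0$.

By (\ref{time}), the coordinate time spent in $r<r_1$ is
\begin{equation}
t_d=2\int_{r_t}^{r_1}\frac{(r^2+a^2)P}{\Delta\sqrt R}\,dr+a\int(\xi-a\sin^2\theta)\,d\tau .
\label{td}
\end{equation}
On this range $P\ge bW$, and both $P/r^2$ and $W/r^2$ lie between positive constants independent of $a$. Also $R\ge FP\ge(1-b)(r^2-r_t^2)P$. The first integrand and $1/\sqrt R$ are therefore bounded by a constant times $1/(r\sqrt{r^2-r_t^2})$.

It follows that the elapsed $\tau$ is $O(a^{-1/2})$, so the second term of (\ref{td}) is $O(a^{1/2})$. In the first term we substitute $r=r_t\sigma$ and use dominated convergence, with the integrable bound $1/(\sigma\sqrt{\sigma^2-1})$. Restoring $M$, with $b$ measured in units of $M$, we obtain
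\begin{equation}
\lim_{a\to0}\sqrt{\frac{a}{M^3}}\;t_d
=2\int_{q_0}^\infty\frac{q^2\,(q^2+bu)\,dq}{(1+q^4)\sqrt{(q^2+bu)^2-b^2(1+q^4)}} .
\label{delay}
\end{equation}
The right-hand side is finite and positive. Light that the static singularity would capture is thus returned after a time of order $M\sqrt{M/a}$.

\section{Discussion and Conclusion}\label{sec6}

We have studied light trajectories in horizonless Newman--Janis spacetimes with an arbitrary seed. Polar coordinates about the principal null ray reduce the problem to the single function $T$ of Eq.~(\ref{T}). The outcomes are as follows.

\begin{itemize}
\item The comparison of $T_*$ with $\pm a\sin\theta_0$ decides between a closed contour, an arc and no critical curve. Equation (\ref{open}) gives the opening angle.

\item The absence of prograde photon orbits found in \cite{Patel} has a general cause. Under (H1) and (H3), it holds at all spins exactly when the optical potential $A/C$ of the seed is non-increasing.

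\item The shadow area is $\pi a^2\cos\theta_0$ under (H1) and (H2). In particular, JMN-1 with $2/3<M_0<4/5$ has the Schwarzschild shadow when static. Its Newman--Janis counterpart with $0<a\le M$ has at most $1/27$ of that area.

\item The arc of the RNS is known in closed form. It becomes a semicircle only in the limit $a\to0$. At the inclination of $17^\circ$ usually adopted for M87$^*$, it is absent for every $a\ge4\times10^{-4}M$.

\item An arc alone does not identify the RNS, since the Kerr naked singularity also shows one. A sharper difference is that off-equatorial observers receive light directly from the ring of the RNS.

\item The shadow area is discontinuous at $a=0$. Equation (\ref{delay}) shows how the static shadow is recovered: the return time diverges as $a^{-1/2}$.
\end{itemize}

These conclusions concern geometrical optics in the metric (\ref{metric}). Other rotating generalizations of the same seeds may behave differently. The brightness of an image formed by accreting matter also depends on emission and absorption, which we have not modelled.

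\begin{thebibliography}{99}
\bibitem{Penrose65} R. Penrose, Phys. Rev. Lett. \textbf{14}, 57 (1965).
\bibitem{Penrose69} R. Penrose, Riv. Nuovo Cim. \textbf{1}, 252 (1969).
\bibitem{JNW} A. I. Janis, E. T. Newman and J. Winicour, Phys. Rev. Lett. \textbf{20}, 878 (1968).
\bibitem{JMN} P. S. Joshi, D. Malafarina and R. Narayan, Class. Quantum Grav. \textbf{28}, 235018 (2011).
\bibitem{EHT19} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{EHT22} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{930}, L17 (2022).
\bibitem{SKNJ} R. Shaikh, P. Kocherlakota, R. Narayan and P. S. Joshi, Mon. Not. R. Astron. Soc. \textbf{482}, 52 (2019).
\bibitem{NNS} A. B. Joshi, D. Dey, P. S. Joshi and P. Bambhaniya, Phys. Rev. D \textbf{102}, 024022 (2020).
\bibitem{AA} M. Azreg-A\"inou, Phys. Rev. D \textbf{90}, 064041 (2014); Eur. Phys. J. C \textbf{74}, 2865 (2014).
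\bibitem{Patel} V. Patel, D. Tahelyani, A. B. Joshi, D. Dey and P. S. Joshi, Eur. Phys. J. C \textbf{82}, 798 (2022), arXiv:2206.06750.
\bibitem{deVries} A. de Vries, Class. Quantum Grav. \textbf{17}, 123 (2000).
\bibitem{HM} K. Hioki and K. Maeda, Phys. Rev. D \textbf{80}, 024042 (2009).
\bibitem{CS18} D. Charbul\'ak and Z. Stuchl\'ik, arXiv:1811.02648.
\bibitem{NCC} B. Nguyen, P. Christian and C.-k. Chan, arXiv:2302.08094.
\bibitem{KG} R. Kumar and S. G. Ghosh, arXiv:2004.07501.
\bibitem{Wang} M. Wang, G. Guo, P. Yan, S. Chen and J. Jing, arXiv:2307.16748.
\bibitem{CS26} D. Charbul\'ak and Z. Stuchl\'ik, arXiv:2605.29049.
\bibitem{Solanki} D. N. Solanki, P. Bambhaniya, D. Dey, P. S. Joshi and K. N. Pathak, Eur. Phys. J. C \textbf{82}, 77 (2022).
\bibitem{Pal} K. Pal, K. Pal, R. Shaikh and T. Sarkar, arXiv:2305.07518.
\bibitem{Shaikh} R. Shaikh, Phys. Rev. D \textbf{100}, 024028 (2019).
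\bibitem{Bardeen} J. M. Bardeen, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973), p.~215.
\bibitem{GPL} A. Grenzebach, V. Perlick and C. L\"ammerzahl, Phys. Rev. D \textbf{89}, 124004 (2014).
\bibitem{GLS} S. E. Gralla, A. Lupsasca and A. Strominger, Mon. Not. R. Astron. Soc. \textbf{475}, 3829 (2018).
\bibitem{Carter} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).
\end{thebibliography}

\end{document}
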